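\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]
\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\cf}{\mathcal F}
\newcommand{\cg}{\mathcal G}
\newcommand{\cn}{\mathcal N}
\newcommand{\cd}{\mathcal D}
\newcommand{\co}{\mathcal O}
\newcommand{\ip}{\mathfrak p}

\begin{document}
\title{Normal forms for commuting operators and spectral sheaves in arbitrary dimension}
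\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We parametrise spectral sheaves of any rank on a projective spectral variety of any dimension, over any field, by normal forms of commuting operators. Guo and Zheglov obtained such a parametrisation for curves in characteristic zero, as a bijection on points. We prove that the normalised normal forms make up an affine scheme which is a fine moduli space of framed spectral sheaves. This scheme is obtained from an affine scheme of finite type by deleting countably many hypersurfaces.

In every dimension greater than one there are varieties for which the deletion cannot be avoided. It is unnecessary once the symbols of the operators are prescribed, and we then give a sharp bound for the number of coordinates. For example, for a plane $(q,q')$-curve of genus $g$ the complement of the theta divisor in the compactified Jacobian is a complete intersection of $g$ hypersurfaces in $\mathbb A^{2g}$.
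\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we extend the parametrisation of spectral sheaves by normal forms from curves to varieties of arbitrary dimension, and show that it represents the moduli functor.

Spectral sheaves arise in the classification of commutative rings of operators. On a curve they are the torsion free sheaves without cohomology. In higher dimension they are singled out by infinitely many conditions on their sections \cite{Zh1,KOZ}. These conditions are hard to control even when all Cohen--Macaulay sheaves of rank one are known, as on Calogero--Moser surfaces \cite[Sec.~6]{BZ2}. Guo and Zheglov proposed to approach the problem through normal forms in the ring $\hat D_n^{sym}$ of \cite{BZ2,Zh2}, and carried this out for $n=1$.

\begin{theorem}[{\cite[Th.~3.3]{GZ1}, \cite[Th.~1.1]{GZ3}}]\label{T:GZ}
Let $X$ be an integral projective curve over a field $K$ of characteristic zero, and let $p$ be a regular $K$-point. Let $w_1,\dots,w_m$ be monic generators of $B=\co(X\setminus p)$, where the order $d_1$ of $w_1$ is coprime to the other orders. Then the isomorphism classes of torsion free rank one sheaves with $H^0=H^1=0$ are in bijection with the $K$-points of an affine algebraic set. This set consists of the normalised tuples of monic commuting operators $P_1=\partial^{d_1},P_2,\dots,P_m\in\hat D_1^{sym}$ that have the orders of the $w_j$ and satisfy their relations. In rank $r$ there is a bijection with equivalence classes of points of a similar set.
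\end{theorem}

The extension to higher dimension is the stated motivation of \cite{GZ1}. Representability is raised in \cite[Rem.~3.8]{GZ1} and left open in \cite{GZ3}. We treat both questions.

Let $X$ be a spectral variety of dimension $n$, with divisor at infinity $C$ and marked point $p\in C$ (Definition~\ref{D:variety}). For this introduction assume that $C$ is Cartier and $(C^n)=1$. A torsion free sheaf $\cf$ which is locally free of rank $r$ at $p$ is called \emph{spectral} if the maps
\begin{equation}\label{E:jets}
H^0(X,\cf(lC))\longrightarrow \cf(lC)\otimes\co_{X,p}/\mathfrak m_p^{\,l+1},\qquad l\ge0,
\end{equation}
are bijective. For $n=2$, $r=1$ this is the condition in the definition of geometric data in \cite{Zh1,KOZ}. For $n=1$ it says that $\cf(-p)$ has no cohomology. A \emph{frame} is a basis of the fibre at $p$.

\begin{theorem}\label{T:intro}
Let $K$ be any field, and let $n,r\ge1$.
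\begin{enumerate}
\item The affine scheme $\cn_r$ of normalised normal forms of $B=\co(X\setminus C)$ with $r\times r$ matrix coefficients is a fine moduli space of framed spectral sheaves of rank $r$. The isomorphism classes of spectral sheaves are the orbits of $GL_r(K)$, acting on $\cn_r(K)$ by conjugation of the coefficients. For $r=1$ they are the points of $\cn_1(K)$.
\item The ring $\co(\cn_r)$ is the localisation of a finitely generated algebra at countably many elements. In particular it is noetherian.
\item The normal forms with a prescribed symbol form an affine scheme of finite type. It is closed in an affine space of dimension $\dim\Ext^1_{\gr B}(E,E)_{<0}$, where $E$ is the graded module defined by the symbol.
\end{enumerate}
\end{theorem}

The full statement is Theorem~\ref{T:main}. It also allows $\mathbb Q$-Cartier divisors, and rings in which all orders are divisible by an integer $\rho>1$, as happens for scalar operators of higher rank.

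The literal analogue of Theorem~\ref{T:GZ} would be an algebraic set of finite type, formed by operators in the centraliser of $\partial_1^q,\dots,\partial_n^q$. This is false for every $n\ge2$. In Example~\ref{Ex:cone} the spectral sheaves are not the members of any family of finite type, and one of them has no normal form in such a centraliser. Finite type fails even for line bundles on a smooth surface (Example~\ref{Ex:smooth}). Our one numerical hypothesis, on $(C^n)$, is forced by \eqref{E:jets}, and without it normal forms can define an unbounded family of sheaves (Example~\ref{Ex:unbounded}).

For curves, Theorem~\ref{T:curves} shows that the equations of \cite{GZ1} define the complement of the theta divisor as a scheme. It also gives a sharp bound for the number of coordinates in every rank, and removes the condition on cohomology in rank one.

Let us indicate the sources of the methods. The normalisation extends \cite[Lem.~3.4]{GZ1} and is of the same kind as the gauge fixing in \cite{DS}. The embedding into $\Ext^1_{<0}$ adapts to modules Pinkham's theory of deformations of negative weight \cite{Pi}. Matrix models of affine Jacobians for special plane curves are in \cite{Mu,DM,SZ}, and Clifford algebras play a similar role for Ulrich sheaves \cite{KL}. The Krichever correspondence for curves with formal trivialisations over an arbitrary base is treated in \cite{BL}. The new difficulty for $n\ge2$ is that a normal form has infinitely many coefficients, and that its module is not obviously finitely generated. This is resolved in Section~\ref{S:finite}. That argument uses compactness, so we obtain no explicit bound on the number of generators in item 2. We also do not decide when $\cn_r$ is non-empty.

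Section~\ref{S:general} contains the normalisation lemma and the case of a prescribed symbol. In Section~\ref{S:spectral} we attach a module to each normal form, establish its finiteness properties and deduce the main theorem. Curves and examples come last.

\subsection{List of notations}

1. $K$ is an arbitrary field. $R$ is a commutative $K$-algebra unless stated otherwise, and $V_R=V\otimes_KR$.

2. $K[\partial]=K[\partial_1,\dots,\partial_n]$, and $\deg_n$ is the degree in $\partial_n$. Operators act on the right, $f\mapsto f\circ P$. In characteristic zero this action identifies $\hat D_n^{sym}$ with the ring of linear maps of $K[\partial]$ that raise the degree by a bounded amount, since the values $\partial^\alpha\circ P$ and the slices of $P$ determine each other by a triangular system. We work with such linear maps directly.

3. $B=\bigcup_l B_l$ is a commutative filtered algebra with $B_{-1}=0$ and $B_0=K$. The elements $w_1,\dots,w_m\in B$ have orders $d_j>0$, and their symbols $\bar w_j$ generate $\gr B$. Filtrations of $B$-modules are exhaustive and vanish in sufficiently negative degrees.

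4. $A=\bigoplus_l B_ls^l$ is the Rees algebra, so $A/(s)=\gr B$ and $A/(s-1)=B$. It is generated by $s$ and the elements $w_js^{d_j}$, which we again denote by $w_j$. We put $X=\Proj A$, $C=\Proj\gr B$ and $U=\Spec A\setminus V(A_+)$.

\section{General theory of normal forms}\label{S:general}

\subsection{Monic tuples and their normalisation}

Let $\mathcal V$ be a set with two functions $|\cdot|,\nu:\mathcal V\to\mathbb Z$, such that $\{v:|v|\le l\}$ is finite for every $l$. In this subsection $R$ is any associative $K$-algebra. Let $\cd_R(d,e)$ be the set of matrices $(a_{vv'})$ over $R$ that vanish outside the \emph{admissible} positions
$$|v'|\le|v|+d,\qquad \nu(v')=\nu(v)+e.$$
For fixed $d$, an arbitrary sum $\sum_ea_e$ with $a_e\in\cd_R(d,e)$ has finitely many non-zero entries in each row. Hence such sums can be multiplied. The sums $S=1+\sum_{k\ge1}S_k$ with $S_k\in\cd_R(0,-k)$ form a group $G(R)$.

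Fix $T_j\in\cd_K(d_j,\nu_j)$ for $j=1,\dots,m$.

\begin{Def}
A tuple $P=(P_1,\dots,P_m)$ is \emph{monic} if
$$P_j=T_j+\sum_{k\ge1}P_{j,k},\qquad P_{j,k}\in\cd_R(d_j,\nu_j-k).$$
A \emph{normalisation} is a choice, for each $k\ge1$, of a set $\mathcal T_k$ of admissible positions in $\bigoplus_j\cd_K(d_j,\nu_j-k)$ with the following property: the entries of $([T_j,h])_j$ in these positions form a basis of the space of finite linear forms in the entries of $h\in\cd_K(0,-k)$. A monic tuple is \emph{normalised} if $(P_{j,k})_j$ vanishes on $\mathcal T_k$ for all $k$.
\end{Def}

\begin{lemma}\label{L:slice}
Suppose that no non-zero $h\in\cd_K(0,-k)$, $k\ge1$, commutes with all $T_j$. Then any sets of positions giving linearly independent forms extend to a normalisation. For a fixed normalisation and any monic tuple $P$ over $R$, there is exactly one $S\in G(R)$ such that $S^{-1}PS$ is normalised.
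\end{lemma}

\begin{proof}
The space $\cd_K(0,-k)$ is the full dual of the space of finite linear forms. The entries of the $[T_j,h]$ have no common non-trivial zero, so they span the space of forms. This proves the first assertion.

The components of the equations $P_jS=S\tilde P_j$ are
\begin{equation}\label{E:recursion}
\tilde P_{j,k}=[T_j,S_k]+P_{j,k}+\sum_{0<i<k}\bigl(P_{j,i}S_{k-i}-S_{k-i}\tilde P_{j,i}\bigr).
\end{equation}
The entries of $([T_j,S_k])_j$ on $\mathcal T_k$ can be prescribed arbitrarily in $R$, and they determine $S_k$. So, given $S_1,\dots,S_{k-1}$, exactly one $S_k$ makes \eqref{E:recursion} vanish on $\mathcal T_k$.
\end{proof}

\begin{Def}
A tuple is a \emph{representation} of $B$ if the $P_j$ commute and satisfy all relations between the $w_j$. A normalised monic representation is called a \emph{normalised normal form} of $B$. The admissible entries of its $P_{j,k}$ outside $\mathcal T_k$ are its \emph{coordinates}.
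\end{Def}

Each entry of a polynomial in the $P_j$ is a polynomial in finitely many coordinates. Therefore normalised normal forms are the points of an affine scheme, a priori not of finite type.

\subsection{Normal forms with a prescribed symbol}

Let $E$ be a finitely generated graded $\gr B$-module without non-zero endomorphisms of negative degree. Take for $\mathcal V$ a homogeneous basis of $E$, put $|v|=\nu(v)=\deg v$ and $\nu_j=d_j$, and let $T_j$ be the matrix of $\bar w_j$. Lemma~\ref{L:slice} applies. Denote the resulting scheme of normalised normal forms by $\cn_E$.

\begin{theorem}\label{T:symbol}
The set $\cn_E(R)$ is in natural bijection with the isomorphism classes of filtered $B_R$-modules $W$ equipped with an isomorphism $\gr W\simeq E_R$. The number
$$e=\sum_{k\ge1}\dim\Ext^1_{\gr B}(E,E)_{-k}$$
is finite, and a suitable set of $e$ coordinates defines a closed embedding $\cn_E\hookrightarrow\mathbb A^e$. If $B=\gr B$, the tangent space of $\cn_E$ at the origin has dimension $e$, so no smaller number of coordinates suffices.
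\end{theorem}

\begin{proof}
A lift of $\mathcal V$ to $W$ is a basis in which the $w_j$ act by a monic representation. The group $G(R)$ acts simply transitively on such lifts. Conversely, a monic representation makes $E_R$ a filtered $B_R$-module, because $B_l$ is spanned by the monomials in the $w_j$ of weighted degree at most $l$. The first assertion now follows from Lemma~\ref{L:slice}.

Give the entries of $P_{j,k}$ weight $k$. Consider the tuples $(\dot P_j)$, with $\dot P_j$ homogeneous of degree $d_j-k$, for which $(T_j+\varepsilon\dot P_j)$ is a representation of $\gr B$ over $K[\varepsilon]/(\varepsilon^2)$. They describe the self-extensions of $E$ of degree $-k$, and the split extensions correspond to the tuples $([T_j,h])$. Each class has exactly one representative vanishing on $\mathcal T_k$. Hence the space $H_k$ of these representatives is isomorphic to $\Ext^1(E,E)_{-k}$. Let $e_k$ be its dimension. Since $\Ext^1(E,E)$ is a finitely generated graded module, $e=\sum e_k$ is finite. For $B=\gr B$ the equations of $\cn_E$ are homogeneous and the tangent space at the origin is $\prod_kH_k$.

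The space $H_k$ is cut out by linear forms $\ell$ in the coordinates of weight $k$. These forms arise by linearising the entries of the commutators and of the homogeneous relations $\bar f$ of $\gr B$. Their span has codimension $e_k$, so we can choose $e_k$ coordinates of weight $k$ spanning a complement. Each $\bar f$ is the top part of a relation $f$ of $B$. The corresponding entry of $f(P)$ equals $\ell$ plus a polynomial in coordinates of weight less than $k$, and the same holds for the commutators. By induction on $k$, every coordinate on $\cn_E$ is a polynomial in the chosen ones.
\end{proof}

\begin{rem}
Suppose that $E$ is free of finite rank over a polynomial subring $K[\bar w_1,\dots,\bar w_n]$. A basis lifts to a basis of $W$ over $R[w_1,\dots,w_n]$, so one may start from $P_i=T_i$ for $i\le n$. The other operators and the remaining conjugations are then finite polynomial matrices of bounded degree, and the recursion \eqref{E:recursion} can be carried out among them in finitely many steps. For $E=K[\partial]$ and $T_i=\partial_i^q$ these matrices lie in the centraliser described in \cite[Prop.~7.1]{Zh2}.
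\end{rem}

\section{Normal forms for spectral sheaves}\label{S:spectral}

\subsection{Spectral varieties and spectral sheaves}

\begin{Def}\label{D:variety}
Suppose that $\gr B$ is a domain of dimension $n\ge1$. Let $\rho$ be the greatest common divisor of the orders of elements of $B$; if $n=1$ we require $\rho=1$. A \emph{spectral variety} is given by such a $B$ and a homomorphism of graded algebras $\pi:\gr B\to K[\partial_n]$ satisfying:
\begin{itemize}
\item[(V1)] the image of $\pi$ contains $\partial_n^{\rho l}$ for all large $l$, and the local ring of $\gr B$ at $\ker\pi$ is regular;
\item[(V2)] $\dim B_l\sim l^n/(\rho\, n!)$ as $l\to\infty$.
\end{itemize}
The marked point $p\in C$ is the point defined by $\ker\pi$.
\end{Def}

For instance, let $X$ be a normal projective variety or an integral projective curve. Let $C$ be an ample $\mathbb Q$-Cartier prime divisor, and let $p\in C(K)$ be regular on $X$ and on $C$. Put $B_l=H^0(X,\co(\lfloor l/\rho\rfloor C))$, and let $\pi$ take the leading coefficient at $p$. Then (V1) holds, and (V2) means $(C^n)=\rho^{n-1}$.

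We choose the generators so that $\pi(\bar w_1)=\partial_n^{d_1}$ and $\pi(\bar w_2)=\partial_n^{d_2}$ with $\gcd(d_1,d_2)=\rho$, and so that $\bar w_3,\dots,\bar w_{n+1}$ is a regular system of parameters at $\ker\pi$. Put
\begin{equation}\label{E:T}
\begin{aligned}
T_j&=\partial_{j-2}\,\partial_n^{d_j-1},&\nu_j&=d_j-1&&\text{for }3\le j\le n+1,\\
T_j&=\pi(\bar w_j),&\nu_j&=d_j&&\text{for all other }j.
\end{aligned}
\end{equation}

Let $\ip\subset A$ be the preimage of $\ker\pi$. For an $A$-module $M$ write $M'=M[(w_1w_2)^{-1}]$. Then $A'/\ip A'=K[\partial_n^{\pm\rho}]$. Its spectrum $Z\subset U$ is the $\mathbb G_m$-orbit over $p$.

The quotients $\ip^kA'/\ip^{k+1}A'$ are graded, hence free, over $K[\partial_n^{\pm\rho}]$, and $s,w_3,\dots,w_{n+1}$ is a regular system of parameters of $A_\ip$. So we can identify
$$\gr_\ip A'=K[\partial_n^{\pm\rho}][s,T_3,\dots,T_{n+1}]\ \subset\ \Omega:=K[s,\partial_1,\dots,\partial_{n-1},\partial_n^{\pm1}].$$
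The ring $\Omega$ is free over $\gr_\ip A'$ with basis $1,\partial_n,\dots,\partial_n^{\rho-1}$. The \emph{$\ip$-degree} of a monomial of $\Omega$ is its degree in $s,\partial_1,\dots,\partial_{n-1}$.

By Krull's intersection theorem $\bigcap_k\ip^kA'=0$. Since $R$ is free over $K$, also $\bigcap_k\ip^kA'_R=0$. It follows that $A_L$ is a domain for every field $L\supset K$.

\begin{Def}\label{D:sheaf}
A graded $A_R$-module $M$ with $M_l=0$ for $l<0$ is \emph{spectral of multiplicity $r$} if:
\begin{itemize}
\item[(S1)] its sheaf on $\Spec A_R$ is locally free near $Z_R$, and each $(M'/\ip M')_l$ is a projective $R$-module of rank $r$;
\item[(S2)] the jet map $J_l:M_l\to(M'/\ip^{l+1}M')_l$ is bijective for every $l\ge0$.
\end{itemize}
A \emph{frame} is an isomorphism $M'/\ip M'\simeq R[\partial_n^{\pm1}]^r$ of graded $R[\partial_n^{\pm\rho}]$-modules, that is, a choice of bases in degrees $0,\dots,\rho-1$. A \emph{spectral sheaf over $R$} is a $\mathbb G_m$-equivariant quasi-coherent sheaf on $U_R$ whose module of global sections is spectral.
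\end{Def}

\begin{rem}
If $\rho=1$ and $C$ is Cartier, then $U\to X$ is a $\mathbb G_m$-torsor. An equivariant sheaf is then a sheaf $\cf$ on $X$, we have $M_l=H^0(X,\cf(lC))$, and (S2) is \eqref{E:jets}. In general an equivariant sheaf records the whole chain of sheaves $\Proj M(l)$ on $X$, and (S2) plays the role of the condition on the support of a Schur pair in \cite{Zh2}. Over a field, a spectral module has rank $\rho r$ and $\dim M_l=r\binom{l+n}{n}$. So (V2) is necessary for a coherent spectral sheaf to exist.
\end{rem}

\begin{lemma}\label{L:restriction}
Let $M$ satisfy (S1), vanish in negative degrees and have no $s$-torsion. Put $E=M/sM$. Then (S2) holds if and only if $E_l\to(E'/\ip^{l+1}E')_l$ is bijective for all $l\ge0$.
\end{lemma}

\begin{proof}
By (S1), $s$ is a non-zero-divisor on $\gr_\ip M'$. So the jet maps take the exact sequence $0\to M_{l-1}\to M_l\to E_l\to0$ to the exact sequence
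$$0\to(M'/\ip^lM')_{l-1}\xrightarrow{\ s\ }(M'/\ip^{l+1}M')_l\to(E'/\ip^{l+1}E')_l\to0.$$
Apply the five lemma and induction on $l$.
\end{proof}

\subsection{The module of a normal form}

Let $\mathcal V$ be the set of monomials $\partial^\alpha$, with $|\partial^\alpha|=|\alpha|$ and $\nu(\partial^\alpha)=\alpha_n$. The $T_j$ of \eqref{E:T} act by multiplication. Thus a tuple is monic if $P_j$ raises the total degree by at most $d_j$ and $P_j-T_j$ raises $\deg_n$ by less than $\nu_j$.

\begin{lemma}\label{L:normalisation}
The hypothesis of Lemma~\ref{L:slice} holds, and there is a normalisation which includes the condition $P_1=\partial_n^q$, where $q=d_1$. If $\rho=1$, the following conditions are a normalisation:
\begin{equation}\label{E:normalised}
P_1=\partial_n^q,\qquad \deg_n\bigl(\partial^\alpha\circ(P_2-\partial_n^{d_2})\bigr)<q\Bigl\lfloor\frac{\alpha_n+d_2}{q}\Bigr\rfloor\quad\text{whenever }\alpha_n<q.
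\end{equation}
\end{lemma}

\begin{proof}
Let $h\in\cd_K(0,-k)$, $k\ge1$, commute with all $T_j$. It kills every monomial not involving $\partial_n$. The exponents of $T_1,\dots,T_{n+1}$ generate the lattice of vectors whose coordinate sum is divisible by $\rho$. Given $\alpha$, put $\alpha^*=(|\alpha|,0,\dots,0)$ if $n\ge2$, and $\alpha^*=0$ if $n=1$. Then $\partial^\alpha T=\partial^{\alpha^*}T^*$ for some products $T,T^*$ of $T_1,\dots,T_{n+1}$. Hence $(\partial^\alpha\circ h)T=(\partial^{\alpha^*}\circ h)T^*=0$, and so $h=0$.

Let $\delta=(0,\dots,0,q)$. For general $h$, the entry of $[T_1,h]$ at $(\alpha,\beta)$ is $h_{\alpha+\delta,\beta}-h_{\alpha,\beta-\delta}$, where the second term is absent if $\beta_n<q$. These forms are triangular with distinct first terms, so they are independent. Thus all positions of $P_1$ can be included in a normalisation.

Let $\rho=1$, and work modulo these forms. Fix the first $n-1$ components of $\alpha$ and $\beta$. The entry of $h$ then depends only on $i=\alpha_n\bmod q$; call it $h_i$. We have $h_i=0$ for $i<k$, and the $h_i$ with $k\le i<q$ are free. The positions of $P_2$ in \eqref{E:normalised} give exactly the forms $h_i-h_{i-d_2}$ with $k\le i<q$, indices being taken modulo $q$. Since $h_0=0$, this system is unitriangular for the ordering $i=d_2,2d_2,\dots,(q-1)d_2$.
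\end{proof}

For $n=1$, \eqref{E:normalised} is the normalisation of \cite[Lem.~3.4]{GZ1}. We fix a normalisation as in the lemma, taking \eqref{E:normalised} if $\rho=1$.

\begin{Def}
The affine scheme $\cn_r=\Spec\Lambda$ has as its $R$-points the normalised normal forms of $B$ with entries in $\Mat_r(R)$.
\end{Def}

Let $P$ be a monic representation over $\Mat_r(R)$. It makes $R[\partial]^r$, filtered by degree, into a filtered $B_R$-module. Let $M=M(P)$ be its Rees module. By homogenising we identify $M$ with $R[s,\partial]^r$. Let $N^kM$ be the span of the monomials of $\ip$-degree at least $k$. Define
$$\iota:\ Q:=\bigoplus_{i=0}^{\rho-1}A_R(-i)^r\longrightarrow M$$
by sending the basis of the $i$-th summand to the basis of $\partial_n^iR^r$. These constructions commute with base change in $R$.

\begin{lemma}\label{L:local}
The $N^kM$ are submodules, and $\ip N^kM\subset N^{k+1}M$. Put $N^kM'=(N^kM)'$. Then $M\subset M'$ and $\gr_NM'=\Omega_R^r$ as a $\gr_\ip A'$-module. Moreover:
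\begin{enumerate}
\item $\iota$ is injective and induces bijections $Q'/\ip^kQ'\to M'/N^kM'$;
\item $M_l\to(M'/N^{l+1}M')_l$ is bijective for all $l\ge0$;
\item if $R$ is a field, $M$ is torsion free.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\ip$-degree is the total degree minus $\deg_n$. So monicity says that $w_j$ sends a monomial $\mu$ of $\ip$-degree $k$ to $T_j\mu$ plus terms of $\ip$-degree greater than $k+d_j-\nu_j$. Hence $A$ preserves the filtration and acts on $\gr_NM=R[s,\partial]^r$ through $\pi$. In particular $\ip N^kM\subset N^{k+1}M$.

The element $w_1w_2$ acts on $\gr_NM$ as $\partial_n^{d_1+d_2}$, which is injective. Therefore $M\subset M'$, $M\cap N^kM'=N^kM$ and $\bigcap_kN^kM'=0$. Localising gives $\gr_NM'=\Omega_R^r$, with the classes of $s,w_3,\dots,w_{n+1}$ acting as $s,T_3,\dots,T_{n+1}$.

It follows that $\iota$ induces an isomorphism $\gr_\ip Q'\to\gr_NM'$. As $\bigcap_k\ip^kQ'=0$, this proves 1. A monomial of $\Omega$ of degree $l$ has $\ip$-degree at most $l$ exactly when it lies in $K[s,\partial]$, which proves 2. Item 3 holds because both filtrations are separated and $\Omega_R$ is a domain.
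\end{proof}

\subsection{Finiteness properties}\label{S:finite}

Fix a Noether normalisation $\Sigma=K[y_0,\dots,y_n]\subset A$, with all $y_i$ homogeneous of the same degree $c$. We regard $Q$ as a submodule of $M=M(P)$.

\begin{Prop}\label{P:field}
If $R=L$ is a field, then $M$ is finitely generated of rank $\rho r$, and the support of $M/Q$ does not meet $Z_L$.
\end{Prop}

\begin{proof}
The function $\dim A_l$ is eventually a quasi-polynomial. By (V2),
\begin{equation}\label{E:growth}
\dim M_l-\dim Q_l=O(l^{n-1}).
\end{equation}
For $i\ge\rho$ let $M^{(i)}\supset Q$ be the submodule generated in degrees at most $i$. The Hilbert series of $M^{(i)}/Q$ has the form $\mathcal H_i(z)=h_i(z)/(1-z^c)^{n+1}$ with $h_i\in\mathbb Z[z]$. By \eqref{E:growth}, $h_i(1)=0$, and the numbers
$$\lim_{z\to1^-}(1-z)^n\mathcal H_i(z)\in c^{-n-1}\mathbb Z$$
are bounded. They do not decrease with $i$, so they are constant for $i\ge i_0$. Then $M^{(i)}/M^{(i_0)}$ has dimension at most $n-1$. The torsion free $\Sigma_L$-modules $M^{(i)}$, $i\ge i_0$, therefore agree in codimension one and have the same double dual. This double dual is finitely generated and contains $M$. So $M$ is finitely generated, and $M/Q$ is torsion by \eqref{E:growth}.

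Let $x\in M$, and choose $0\ne a\in A_L$ with $ax\in Q$. By Lemma~\ref{L:local}(1), $x\in Q'+N^kM'$ for all $k$. Hence
$$ax\in aQ'+(Q'\cap N^kM')=aQ'+\ip^kQ'\quad\text{for all }k.$$
Krull's intersection theorem gives $ax\in aQ_\ip$, so $x\in Q_\ip$. Thus the annihilator of $M/Q$, a homogeneous ideal, contains a homogeneous element outside $\ip A_L$. Such an element is invertible on $Z_L$.
\end{proof}

\begin{Prop}\label{P:fp}
For every $R$, the $A_R$-module $M(P)$ is finitely presented.
\end{Prop}

\begin{proof}
By Lemma~\ref{L:slice} and base change, it suffices to treat the universal normal form over $R=\Lambda$. For $i\ge\rho$ define a graded module $M^{[i]}$ as follows. Its generators are symbols $[\mu]$, one for each basis monomial of $M$ of degree at most $i$. Its relations are $a[\mu]=[a\mu]$ for $a\in\{s,w_1,\dots,w_m\}$ and $\deg(a\mu)\le i$, where the bracket is extended linearly. This module is finitely presented, maps to $M$, and commutes with base change.

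Let $Y_i\subset\Spec\Lambda$ be the set of points $y$ at which the map of fibres $M^{[i]}_y\to M_y$ is bijective. Equivalently, $M_y$ has generators and relations in degrees at most $i$. The $Y_i$ increase, and by Proposition~\ref{P:field} they cover $\Spec\Lambda$.

We claim that $y\in Y_i$ if and only if
\begin{equation}\label{E:test}
M^{[i]}_y\text{ is torsion free and has Hilbert function }r\tbinom{l+n}{n}.
\end{equation}
Necessity is clear. Assume \eqref{E:test}. Then $M_y^{[i]}$ has rank $\rho r$, and so does its image, which contains $Q_y$. The kernel is therefore torsion, hence zero. Equality of the Hilbert functions gives surjectivity.

Condition \eqref{E:test} is constructible. Indeed, $M^{[i]}$ is defined over a finitely generated subalgebra of $\Lambda$. By noetherian induction it is enough to see that, over a noetherian domain, the fibres over a dense open set behave like the generic fibre. For the Hilbert function this is generic freeness. If the generic fibre is torsion free, it embeds into a free module, and over a dense open set this embedding has flat cokernel. If instead $ax=0$ in the generic fibre with $a\ne0$ and $x\ne0$, then by generic freeness $a$ and $x$ stay non-zero in the fibres over a dense open set.

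An affine scheme is quasi-compact in the constructible topology \cite[IV, 1.9.15]{EGA}. Hence $Y_i=\Spec\Lambda$ for some $i$. For this $i$ and each $l$, the map $M^{[i]}_l\to M_l$ goes from a finitely generated $\Lambda$-module to a finite free one and is bijective on all fibres. By Nakayama's lemma it is surjective, hence split. Its kernel is then finitely generated with zero fibres, so it vanishes.
\end{proof}

\begin{Prop}\label{P:spectral}
$M=M(P)$ is a spectral module, framed by $M'/\ip M'=M'/N^1M'=R[\partial_n^{\pm1}]^r$. Moreover $N^kM'=\ip^kM'$ for all $k$, and $M$ is the module of global sections of its sheaf $\cf(P)$ on $U_R$.
\end{Prop}

\begin{proof}
The module $M/Q$ is finitely generated by Proposition~\ref{P:fp}. By Proposition~\ref{P:field}, applied to the fibres, its support does not meet $Z_R$. So $\iota$ is an isomorphism near $Z_R$. This gives (S1) and $Q'/\ip^kQ'=M'/\ip^kM'$. Lemma~\ref{L:local} now gives $N^kM'=\ip^kM'$ and (S2).

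Since $M\subset M'$, the map from $M$ to $H^0(U_R,\cf(P))$ is injective. Let $x$ be a section of degree $l$. If $l\ge0$, subtract an element of $M_l$ so that the restriction of $x$ to $\Spec A'_R$ lies in $\ip^{l+1}M'$. For any $l$ and large $k$ we then have $s^kx\in M_{l+k}\cap\ip^{l+k+1}M'=0$. As $s$ is injective on $M$, it is injective on $\cf(P)$. Hence $x=0$.
\end{proof}

\subsection{The parametrisation theorem}

\begin{Prop}\label{P:converse}
Every framed spectral module $M$ of multiplicity $r$ over $R$ is isomorphic to $M(P)$ for a unique $P\in\cn_r(R)$. The isomorphism of framed modules is unique.
\end{Prop}

\begin{proof}
By (S1), the frame identifies $\gr_\ip M'$ with $\Omega_R^r$. Filter $M$ by the preimages of the $\ip^kM'$. By (S2) this filtration is finite in each degree, and its associated graded module is $R[s,\partial]^r\subset\Omega_R^r$.

Lift the basis monomials not involving $s$ to homogeneous elements of $M$, and extend $R[s]$-linearly. We obtain an isomorphism of graded $R[s]$-modules $\varphi:R[s,\partial]^r\to M$ which respects the filtrations and induces the identity on the associated graded modules. The group $G(\Mat_r(R))$ acts simply transitively on the set of such $\varphi$.

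Transport the action of the $w_j$ through $\varphi$ and put $s=1$. The result $P$ is a representation of $B$. It is monic, because $w_j$ raises the filtration by $d_j-\nu_j$ with leading term $T_j$. Changing $\varphi$ conjugates $P$, so by Lemma~\ref{L:slice} exactly one $\varphi$ makes $P$ normalised.

Finally, every isomorphism of framed modules $M(P)\to M$ is one of these $\varphi$. Indeed, the filtration $N$ is $\ip$-adic by Proposition~\ref{P:spectral}, and $\gr_\ip M'$ is generated by $M'/\ip M'$.
\end{proof}

To $\gamma=(\gamma_0,\dots,\gamma_{\rho-1})\in GL_r^\rho$ we attach the diagonal matrix with entry $\gamma_{|\alpha|\bmod\rho}$ at $(\alpha,\alpha)$. It commutes with the $T_j$, since $\rho$ divides each $d_j$. Conjugation by it preserves zero entries, so $GL_r^\rho$ acts on $\cn_r$.

The \emph{symbol} $\sigma(P)$ consists of the parts of the $P_j$ that raise the total degree by exactly $d_j$. It is a normalised normal form of $\gr B$ and describes the module $M(P)/sM(P)$.

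\begin{theorem}\label{T:main}
Let $(B,\pi)$ be a spectral variety of any dimension over any field $K$, and let $r\ge1$.
\begin{enumerate}
\item The map $P\mapsto\cf(P)$ is a bijection from $\cn_r(R)$ to the set of isomorphism classes of framed spectral sheaves of multiplicity $r$ over $R$. It commutes with base change. These sheaves are finitely presented and $R$-flat, and their fibres are torsion free of rank $\rho r$.
\item The stack of spectral sheaves of multiplicity $r$ is $[\cn_r/GL_r^\rho]$. If $r=\rho=1$, the points of $\cn_1(K)$ correspond bijectively to the isomorphism classes of spectral sheaves over $K$.
\item There are a subalgebra $\Lambda_0\subset\Lambda=\co(\cn_r)$, generated by finitely many coordinates, and elements $\Delta_l\in\Lambda_0$ such that
$$\Lambda=\Lambda_0[\Delta_0^{-1},\Delta_1^{-1},\Delta_2^{-1},\dots].$$
\item Let $P^0\in\cn_r(K)$ and $E=M(P^0)/sM(P^0)$. The closed subscheme of $\cn_r$ given by $\sigma(P)=\sigma(P^0)$ is isomorphic to the scheme $\cn_E$ of Theorem~\ref{T:symbol}. In particular it is of finite type.
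\end{enumerate}
\end{theorem}

\begin{proof}
1. The scheme $U_R$ is quasi-affine, so a quasi-coherent sheaf on it is recovered from its global sections. The assertion follows from Lemma~\ref{L:local} and Propositions~\ref{P:field}--\ref{P:converse}.

2. The frames of a spectral sheaf form a $GL_r^\rho$-torsor over $\Spec R$, and framed sheaves have no non-trivial automorphisms. The matrix attached to $\gamma$ is an isomorphism $M(P)\to M(\gamma^{-1}P\gamma)$ which changes the frame by $\gamma$. Such torsors are Zariski locally trivial, and (S1), (S2) are Zariski local in $R$. So the assertion follows from 1. For $r=\rho=1$ the action is trivial.

3. Let $M$ be the universal module. It is finitely presented over $A_\Lambda$ and flat over $\Lambda$. A finitely presented module which is flat over a filtered limit of rings descends to a flat module at a finite stage \cite[IV, 11.2.6]{EGA}. So $M=M^0\otimes_{\Lambda_0}\Lambda$, where $\Lambda_0$ is generated by finitely many coordinates and $M^0$ is a finitely generated graded $A_{\Lambda_0}$-module, flat over $\Lambda_0$. Each $M^0_l$ is projective. Its rank is that of $M_l$, because $\Spec\Lambda$ has dense image in $\Spec\Lambda_0$.

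After enlarging $\Lambda_0$, the map $\iota$ descends, and the restriction of its cokernel to $Z_{\Lambda_0}$ vanishes. The descended map is injective, since $\iota$ is. Hence $M^0$ satisfies (S1) and is framed. The target of its jet map $J_l$ is free, of the same rank as $M^0_l$.

The Koszul homology of $M^0$ with respect to $y_0,\dots,y_n$ is finite over $\Lambda_0$. So the Koszul complex is exact in all degrees $l>l_0$, for some $l_0$. In these degrees it expresses the line bundle $\det M_l^0$ through the $\det M^0_i$ with $i<l$. These expressions persist under base change. Enlarge $\Lambda_0$ once more, so that $M^0_l$ is free for $l\le l_0$. Then all $\det M_l^0$ are trivial, and we can put
$$\Delta_l=\det J_l\in\Lambda_0.$$

The $\Delta_l$ are invertible in $\Lambda$. Let $\Lambda_1\subset\Lambda$ be the localisation of $\Lambda_0$ at all of them. Then $M^0\otimes_{\Lambda_0}\Lambda_1$ is a framed spectral module, so it has a normalised normal form over $\Lambda_1$. By the uniqueness in Proposition~\ref{P:converse}, this form becomes the universal one over $\Lambda$. Thus all coordinates lie in $\Lambda_1$, and $\Lambda_1=\Lambda$.

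4. The pair $(\gr B,\pi)$ is also a spectral variety, and $M(\sigma(P))=(M(P)/sM(P))[s]$. Apply Proposition~\ref{P:converse} to it. First, an endomorphism $h$ of $E$ of degree $-k<0$ gives the framed automorphism $1+s^kh$ of $E[s]$. Hence $h=0$, and $\cn_E$ is defined. Second, $P\in\cn_r(R)$ satisfies $\sigma(P)=\sigma(P^0)$ if and only if there is an isomorphism $M(P)/sM(P)\simeq E_R$ respecting the frames, and this isomorphism is unique.

By Theorem~\ref{T:symbol}, it remains to check that the Rees module $M$ of any filtered module $W$ with $\gr W\simeq E_R$ is spectral. Its frame then comes from $E$. Over $K$, the reduction of $\iota$ modulo $s$ maps a free $\gr B$-module to $E$ and is an isomorphism at $\ker\pi$, so it is injective. Tensor it with $R$ and lift it to a map $Q\to M$. This map is injective, because it is so modulo $s$ and $M$ has no $s$-torsion. The module $M$ is finitely generated, so the map is surjective near $Z_R$ by Nakayama's lemma. This gives (S1). Condition (S2) follows from Lemma~\ref{L:restriction}, applied first to $M(P^0)$ and then to $M$.
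\end{proof}

\subsection{The case of curves}

Let $X$ be an integral projective curve of arithmetic genus $g$ with a regular $K$-point $p$. Filter $B=\co(X\setminus p)$ by pole order, and let $\Gamma$ be the semigroup of pole orders, so that $\gr B=K[\Gamma]$. For $k\ge1$ let $c_\Gamma(k)$ be the number of connected components of the graph on $\{0,\dots,k-1\}$ in which $i<i'$ are joined if $i'-i\in\Gamma$. Put
$$e(\Gamma)=\sum_{k\ge1}\bigl(c_\Gamma(k)-1\bigr).$$

\begin{theorem}\label{T:curves}
\begin{enumerate}
\item $\cn_r$ represents the functor of flat families of torsion free rank $r$ sheaves with $H^0=H^1=0$ and a basis of the fibre at $p$. In particular, $\cn_1$ is the complement of the theta divisor in the compactified Jacobian of degree $g-1$. In characteristic zero it is the scheme defined by the equations of \cite[Th.~3.3]{GZ1}.
\item $\cn_r$ is a closed subscheme of an affine space of dimension $r^2e(\Gamma)$. For $B=K[\Gamma]$ this dimension is minimal.
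\item If $\Gamma$ is generated by two coprime integers $q,q'\ge2$, then $e(\Gamma)=2g$, and $\cn_1$ is a complete intersection of $g$ hypersurfaces in $\mathbb A^{2g}$.
\item Let $\Xi\subset\mathbb Z$ be non-empty and bounded below, with $\Xi+\Gamma\subset\Xi$. Put $E=\bigoplus_{l\in\Xi}K\partial^l$. Then $\cn_E(K)$ is in bijection with the isomorphism classes of torsion free rank one sheaves $\cg$ for which $h^0(\cg(lp))$ jumps exactly at the $l\in\Xi$. Every torsion free rank one sheaf occurs for exactly one $\Xi$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Let $\cf$ be a flat finitely presented family with torsion free fibres. It is locally free near $p$. Put $\cg=\cf(-p)$. The kernel of $J_l$ is $H^0(\cg)$, and its cokernel is the kernel of $H^1(\cg)\to H^1(\cf(lp))$. These cokernels exhaust $H^1(\cg)$, since $X\setminus p$ is affine. So (S2) means $R\Gamma(X_R,\cg)=0$. This complex is perfect and commutes with base change, so its vanishing can be tested on fibres. Now apply Theorem~\ref{T:main}. For $r=1$, the compactified Jacobian represents the functor of all torsion free rank one families with a basis of the fibre at $p$ \cite{AK}.

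In \cite{GZ1} the symbols of the generators need not generate $\gr B$. Adding generators does not change the scheme, for the following reason. The algebra $B$ is free of rank $d_1$ over $K[w_1]$. So $K[w_1,w_2]$ is spanned by the $w_1^iw_2^j$ with $j<d_1$. These have distinct orders, so every $b\in K[w_1,w_2]$ acts with leading term $\pi(\bar b)$. For arbitrary $b\in B$ there is a monic polynomial $f$ with $bf(w_1)\in K[w_1,w_2]$. Since $f(w_1)$ acts as multiplication by $f(\partial^{d_1})$, the element $b$ also acts with leading term $\pi(\bar b)$.

2. Here all normal forms have the same symbol, and $E=K[\partial]^r$. Let $V=K[\partial^{\pm1}]$, the graded field of fractions of $K[\Gamma]$. Over $K[\Gamma]$ we have $\Ext^1(K[\partial],V)=0$, and $\Hom(K[\partial],V)_{-k}$ is one-dimensional. A homomorphism $K[\partial]\to V/K[\partial]$ of degree $-k$ is given by $\partial^i\mapsto a_i\partial^{i-k}$ for $0\le i<k$, where $a_i$ is constant on the components of our graph. Hence
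$$\dim\Ext^1(K[\partial],K[\partial])_{-k}=c_\Gamma(k)-1,$$
and Theorem~\ref{T:symbol} applies.

3. It suffices to use the edges of lengths $q$ and $q'$; this is the graph of the Fine--Wilf periodicity lemma \cite{FW}. For $k=q+q'$ it is a cycle, namely $\mathbb Z/(q+q')$ with step $q$. So it is a forest for $k\le q+q'-1$, and it is connected for $k\ge q+q'-1$. Counting vertices and edges gives
$$e(\Gamma)=\binom{q+q'-1}{2}-\binom q2-\binom{q'}2=(q-1)(q'-1)=2g.$$

We have $B=K[\lambda,Y]/(f)$ with
$$f=Y^q-\lambda^{q'}+\sum_{qi+q'j<qq'}f_{ij}\lambda^iY^j.$$
The sum has $qq'-g$ terms, one for each element of $\Gamma$ below $qq'$. Put $\lambda=P_1=\partial^q$. Then $P_2$ is a $q\times q$ matrix over $R[\lambda]$. By \eqref{E:normalised} it has $q\sum_{i=0}^{q-1}\lfloor(i+q')/q\rfloor=qq'$ coordinates.

Let $\chi=\det(Y-P_2)$. The operators $\lambda^iP_2^j$ with $j<q$ are monic of distinct orders, hence independent over $R$. By the Cayley--Hamilton theorem, $f(\lambda,P_2)=0$ is therefore equivalent to $\chi=f$. So $\cn_1\subset\mathbb A^{qq'}$ is given by $qq'-g$ equations $\chi_{ij}=f_{ij}$, where $\chi_{ij}$ is homogeneous of weight $qq'-qi-q'j>0$.

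By Theorem~\ref{T:symbol} for $K[\Gamma]$, the linear parts of the $\chi_{ij}$ span a space of dimension $qq'-2g$. Choose that many $\chi_{ij}$ with independent linear parts, and complete these linear parts to a basis by $2g$ coordinates. As the weights are positive, the chosen polynomials and coordinates form a coordinate system on $\mathbb A^{qq'}$. The corresponding equations cut out $\mathbb A^{2g}$, and $g$ equations remain. Finally $\dim\cn_1=g$, because the compactified Jacobian of a geometrically integral curve with planar singularities is irreducible of dimension $g$ \cite{AIK,Re}.

4. For such $\cg$, the module $W=H^0(X\setminus p,\cg)$, filtered by pole order, has $\gr W\simeq E$. Conversely, if $\gr W\simeq E$, the Rees module of $W$ is torsion free of rank one and has depth two. So it equals $\bigoplus_lH^0(\cg(lp))$ for its sheaf $\cg$. The only endomorphisms of $E$ of degree $\le0$ are scalars, and these lift to $W$. Apply Theorem~\ref{T:symbol}.
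\end{proof}

\subsection{Examples}

\begin{ex}
Let $X$ be the cubic $Y^2=\lambda^3+g_2\lambda+g_3$. In the basis $1,\partial$, condition \eqref{E:normalised} says that the first row of $P_2$ is $(a,\ \lambda-b)$ with $a,b\in\Mat_r(R)$. The equation of the curve determines the second row:
$$P_2=\begin{pmatrix}a&\lambda-b\\ \lambda^2+b\lambda+b^2+g_2&-a\end{pmatrix},\qquad ab=ba,\quad a^2=b^3+g_2b+g_3.$$
So $\cn_r$ is the scheme of $r$-dimensional representations of $B$. This recovers, in every rank, the description of spectral sheaves by torsion sheaves on $X\setminus p$ known from the Fourier--Mukai transform; see \cite{BZ1}, and \cite[Sec.~4]{GZ3} for normal forms in rank two.
\end{ex}

In the remaining examples $K=\mathbb C$ and $r=\rho=1$.

\begin{ex}\label{Ex:cone}
Let $B=K[x,y^2,y^3]$, filtered by degree, and let $\pi$ be the restriction of $x,y\mapsto\partial_2$. This is a spectral surface with $C$ Cartier. In the coordinate $u=y/x$, the curve $C$ has a cusp at $u=0$, and $p$ is the point $u=1$. For $\tau=(a:b)\in\mathbb P^1$ put
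$$E^\tau=\bigoplus_{l\ge0}\bigl\{x^lf(u):\ f\in K[u],\ \deg f\le l+1,\ af(0)+bf'(0)=0\bigr\}.$$
The homogeneous elements of $B$ are the $x^kh(u)$ with $\deg h\le k$ and $h'(0)=0$. Hence $E^\tau$ is a $B$-submodule of $x^{-1}K[x,y]$. It has $\dim E^\tau_l=l+1$ and coincides with $B$ after inverting $xy^2$. The modules $E^\tau[s]$ define a flat family of sheaves $\cf^\tau$ over $\mathbb P^1$. They have depth at least two, so they are the modules of sections of these sheaves.

By Lemma~\ref{L:restriction}, $\cf^\tau$ is spectral if and only if $x^l(u-1)^{l+1}\notin E^\tau$ for all $l\ge0$, that is,
$$a/b\notin\{1,2,3,\dots\}.$$
This has three consequences.

(i) No flat family over a base $Y$ of finite type has exactly the rank one spectral sheaves as its members. Otherwise the set of spectral $\tau$ would be the image of the scheme of isomorphisms between the two families, which is of finite type over $\mathbb P^1\times Y$ \cite[III, 7.7.8]{EGA}. But this set is not constructible. In particular, infinitely many $\Delta_l$ are needed in Theorem~\ref{T:main}.

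(ii) For $\tau=(0:1)$ the sheaf is spectral, and $E^\tau$ is isomorphic to the maximal ideal $B_+$. This module is not Cohen--Macaulay, so it is not finite free over a polynomial subring of $B$. Hence no conjugation turns two of the operators into $\partial_1^q$ and $\partial_2^q$.

(iii) If the marked point is $u=u_0\ne0$, the condition becomes $au_0\ne(l+1)b$ for all $l\ge0$. So every $\cf^\tau$ is spectral for some marked point. If one forgets the point, the spectral sheaves contain a non-constant family over $\mathbb P^1$ and have no affine moduli space.

Adjoining $n-2$ variables of order one to $B$ and to $E^\tau$ gives the same conclusions in every dimension $n\ge2$.
\end{ex}

\begin{ex}\label{Ex:smooth}
Let $X$ be the symmetric square of an elliptic curve. It is a ruled surface with an ample section $C$, and $(C^2)=1$. Put $\mathcal L=\co_C(C)$, and choose $p$ so that $\mathcal L(-p)$ has infinite order. Let $\eta$ be the pull-back of a non-trivial line bundle of degree zero on the base. Then $H^*(X,\eta)=0$, and by induction $H^1(X,\eta(lC))=0$ for $l\ge0$. So for $\cf=\eta(C)$ we get $E_l=H^0(C,\eta\otimes\mathcal L^{l+1})$. By Lemma~\ref{L:restriction}, $\cf$ is spectral if and only if $\eta|_C\otimes\mathcal L(-p)^{l+1}$ is non-trivial for all $l\ge0$. Again this set of $\eta$ is not constructible, so $\cn_1$ is not of finite type.
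\end{ex}

\begin{ex}\label{Ex:unbounded}
Let $B=K[x,xy]$, filtered by degree, with $\pi(x)=\partial_2$ and $\pi(xy)=0$. Then (V1) holds but (V2) fails, since $(C^2)=1/2$. Put $u=y/x$, and let $\Pi_t$ be the space of polynomials in $u$ of degree at most $t$.

The space $\Pi_t+e^u\Pi_{t'}$ is the solution space of a linear differential equation with constant coefficients. If its dimension is $d$, it therefore maps bijectively onto $K[[u]]/(u^d)$. It follows that for each $k\ge1$ there are $f,h\in\Pi_k$ with $f(0)\ne0$ and $h/f\equiv e^u\bmod u^{2k+1}$ (the Pad\'e approximant). Put
$$V_l=\begin{cases}\Pi_{l/2}+(h/f)\,\Pi_{(l-1)/2},&0\le l\le2k,\\ f^{-1}\bigl(\Pi_{k+l/2}+e^u\,\Pi_{(l-1)/2-k}\bigr),&l\ge2k+1.\end{cases}$$
Then $V_l\to K[[u]]/(u^{l+1})$ is bijective for all $l$. Also $V_l\subset V_{l+1}$ and $uV_l\subset V_{l+2}$, so $E=\bigoplus_lx^lV_l$ is a $B$-module.

Label its basis element $x^l(u^i+O(u^{l+1}))$, $0\le i\le l$, by $\partial_1^i\partial_2^{l-i}$. In this basis $x$ and $xy$ act by monic operators with leading terms $\partial_2$ and $\partial_1\partial_2$. The module of this representation is $E[s]$. It has the direct summand $A(-2k-1)$, generated by $x^{2k+1}e^u/f$. As $k$ varies, the corresponding sheaves form an unbounded family. Thus Proposition~\ref{P:fp}, which bounds the degrees of generators uniformly on $\cn_r$, fails without (V2).
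\end{ex}

\end{document}
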